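\documentclass[11pt,british]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand*{\iv}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\twr}{twr}

\title{A Short Proof of a Stepping-Up Lemma for Multicolour Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jartoux, Keller, Smorodinsky and Yuditsky proved that, for $r\geq 3$ and
$k\geq 2$, the relation $n\nrightarrow (s)_k^r$ implies
$2^n\nrightarrow (s+1)_{k+3}^{r+1}$. We give a short, self-contained proof of
their theorem in its full off-diagonal form. It colours a set by the position
of the first peak in its sequence of splitting indices, and needs only two
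additional colours. A further short argument shows that one additional colour
is enough whenever $r\neq 4$.
\end{abstract}

\section{Introduction}

A stepping-up lemma turns a colouring of $r$-sets without large monochromatic
sets into such a colouring of $(r+1)$-sets, on an exponentially larger ground
set. This note is about the version in which the forbidden sizes grow by just
one, at the price of a few new colours.

\paragraph{Notations.}
We write $\iv n$ for $\{0,\dots,n-1\}$ and $[X]^r$ for the family of
$r$-element subsets of $X$. Given a colouring of $r$-sets, a set $X$ with
$|X|\geq r$ is \emph{monochromatic in colour $i$} if all members of $[X]^r$
have colour $i$.

\begin{definition}[Arrow notation]
The relation $n\nrightarrow(s_0,\dots,s_{k-1})^r$ holds if there is a colouring
$f\colon[\iv n]^r\to\iv k$ such that, for each $i\in\iv k$, no set of size
$s_i$ is monochromatic in colour $i$. If every $s_i$ equals $s$, we write
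$n\nrightarrow(s)_k^r$.
\end{definition}

We prove the following statement.

\begin{theorem}\label{thm:main}
Let $k\geq 2$, $r\geq 3$ and $n\geq s_i\geq r+1$ for all $i\in\iv k$. If
$n\nrightarrow(s_0,\dots,s_{k-1})^r$, then
\[
2^n\nrightarrow(s_0+1,\dots,s_{k-1}+1,\,r+2,\,r+2)^{r+1}.
\]
For $r=3$ the last entry may be omitted.
\end{theorem}

The main theorem of Jartoux, Keller, Smorodinsky and Yuditsky
\cite[Theorem~1.2]{JKSY} has the same hypotheses. Its conclusion has $\eta(r)$
entries $r+2$, where $\eta(3)=1$, $\eta(r)=2$ for even $r\geq4$, and
$\eta(r)=3$ for odd $r\geq5$. Colours may be left unused, so
Theorem~\ref{thm:main} implies it.\footnote{In the arXiv version of
\cite{JKSY}, the colouring displayed in the proof uses its third new colour for
even $r$ rather than odd $r$. Theorem~\ref{thm:main} covers both readings. We
do not discuss the transfinite variant sketched in the appendix of that paper.}

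A small change to the colouring saves one more colour.

\begin{theorem}\label{thm:one}
Under the hypotheses of Theorem~\ref{thm:main}, if $r\neq4$, then
\[
2^n\nrightarrow(s_0+1,\dots,s_{k-1}+1,\,r+2)^{r+1}.
\]
\end{theorem}

Let $\twr_1(x)=x$ and $\twr_{j+1}(x)=2^{\twr_j(x)}$. Iterating the two theorems
costs about $r$ new colours, where iterating the theorem of \cite{JKSY} costs
about $5r/2$.

\begin{corollary}\label{cor:iterate}
Let $k\geq2$ and $n\geq s\geq4$. If $n\nrightarrow(s)_k^3$, then
$\twr_{r-2}(n)\nrightarrow(s+r-3)_{k+r-2}^{r}$ for every $r\geq3$.
\end{corollary}

\subsection{Previous results}

Suppose that $n\nrightarrow(s)_k^r$ with $r\geq3$. The original lemma of
Erd\H{o}s and Hajnal (see \cite{EHR65,GRS90}) adds no colours and gives
\[
2^n\nrightarrow(2s+r-4)_k^{r+1}.
\]
For $r\geq4$, Conlon, Fox and Sudakov \cite{CFS13} lowered the size to $s+3$,
and to $s+2$ if $r$ is odd or $k\geq3$. Lysenst{\o}en \cite{L26} recently
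obtained further results without new colours; in each of them some size grows
by at least two.

With more colours, the size $s+1$ can be reached:
\[
2^n\nrightarrow(s+1)_{k'}^{r+1}.
\]
As recorded in \cite{JKSY}, Erd\H{o}s, Hajnal, M\'at\'e and Rado
\cite[Lemma~24.1]{EHMR84} have $k'=k+2^r+2^{r-1}-4$, and the argument of
Axenovich, Gy\'arf\'as, Liu and Mubayi \cite{AGLM14} gives $k'=2k+2r-4$.

The only earlier proof of $k'\leq k+3$ that we know is that of \cite{JKSY}. It
attaches a binary tree to each set. Sets whose tree is a \emph{caterpillar}
inherit their colour from the given colouring. Every other set has a
recursively defined type, and is coloured by a five-part rule that depends on
this type and on the parity of $r$. The verification follows the type under the
deletion of a point, and then distinguishes six cases for odd $r$, even $r$
being treated separately.

Our proof combines two earlier ideas.
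\begin{itemize}
\item From \cite{JKSY} we take the rule for caterpillars. These are our sets
without a peak, as noted in \cite[Remark~2.1]{L26}.
Observation~\ref{obs:free} restates Observations~2.3 and~2.4 of \cite{JKSY} in
this language, and we prove it directly.
\item From \cite{CFS13} we take the device of colouring a set by the parity of
the position of its first local extremum, and comparing two shifted sets. That
position is also used in \cite{AGLM14}.
\end{itemize}
The new step is to record the first local \emph{maximum} and to ignore local
minima. The possible positions then form a single path $2,3,\dots,r-1$, and new
colours are needed only at its two ends. Trees and types are no longer needed,
and the parity of $r$ plays no role.

\subsection{Organization of the paper}
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and
hence of the theorem of \cite{JKSY}. It uses no outside result.
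Section~\ref{sec:one} proves the refinements, Theorem~\ref{thm:one} and
Corollary~\ref{cor:iterate}.

\section{A stepping-up lemma}\label{sec:main}

Fix a colouring $f\colon[\iv n]^r\to\iv k$ that witnesses
$n\nrightarrow(s_0,\dots,s_{k-1})^r$.

\subsection{Preliminary results and definitions}

\paragraph{Splitting indices.}
For $x<y$ in $\iv{2^n}$, let $\delta(x,y)\in\iv n$ be the position of the
highest binary digit in which they differ. This digit is $0$ in $x$ and $1$ in
$y$. As in the Erd\H{o}s--Hajnal construction, for $x<y<z$ we have
\begin{equation}\label{eq:delta}
\delta(x,y)\neq\delta(y,z)
\quad\text{and}\quad
\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.
\end{equation}
Indeed, no digit of $y$ is both $1$ and $0$, so the two positions differ. At
the higher of them exactly one of the two steps changes the digit, and above it
neither does.

\paragraph{Peaks.}
The \emph{sequence} of a set $X=\{x_0<\dots<x_m\}\subset\iv{2^n}$ is
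$(\delta_1,\dots,\delta_m)$, where $\delta_j=\delta(x_{j-1},x_j)$. A
\emph{peak} of $X$ is an index $j$ with $1<j<m$ and
$\delta_{j-1}<\delta_j>\delta_{j+1}$. Two peaks cannot be consecutive.

\begin{observation}\label{obs:erase}
If $m\geq2$ and $j\in\{1,\dots,m\}$ is not a peak of $X$, then erasing
$\delta_j$ leaves the sequence of a subset of $X$.
\end{observation}

\begin{proof}
If $j=1$ or $j=m$, remove $x_0$ or $x_m$ respectively. Otherwise $\delta_j$ has
a larger neighbour. Remove $x_{j-1}$ if $\delta_{j-1}>\delta_j$, and $x_j$ if
not. By \eqref{eq:delta}, this replaces $\delta_j$ and its larger neighbour by
that neighbour alone.
\end{proof}

\begin{observation}\label{obs:free}
Suppose that $X$ has no peak. Then every non-empty subsequence of its sequence
is the sequence of a subset of $X$ with no peak. Moreover
$\delta_1,\dots,\delta_m$ are distinct.
\end{observation}

\begin{proof}
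A rise is never followed by a fall, so $\delta_1>\dots>\delta_t<\dots<\delta_m$
for some $1\leq t\leq m$. Thus each term is smaller than all earlier terms or
smaller than all later terms. This property passes to subsequences and excludes
peaks, so Observation~\ref{obs:erase} lets us erase the unwanted terms one by
one. In particular any two terms form the sequence of a triple, so they differ
by \eqref{eq:delta}.
\end{proof}

\subsection{Description and validity of the colouring}

\paragraph{Description.}
Let $S\in[\iv{2^n}]^{r+1}$ have sequence $(\delta_1,\dots,\delta_r)$. If $S$
has no peak, these terms are distinct, and we put
\[
g(S)=f(\{\delta_1,\dots,\delta_r\}).
\]
Otherwise let $p\in\{2,\dots,r-1\}$ be the first peak of $S$, and put
\[
g(S)=c(p)=
\begin{cases}
k & \text{if } p=2,\\
p \bmod 2 & \text{if } 2<p<r-1,\\
k+1 & \text{if } 2<p=r-1.
\end{cases}
\]
As $k\geq2$, consecutive values of $c$ differ, and $g(S)=k$ exactly when $2$ is
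a peak of $S$. The colour $k+1$ does not occur when $r=3$.

\paragraph{Validity.}
We first show that \emph{no $(r+2)$-set $Y$ with a peak is monochromatic}. Let
$p\in\{2,\dots,r\}$ be the first peak of $Y$, and let
\[
L=Y\setminus\{\max Y\},\qquad R=Y\setminus\{\min Y\}.
\]
The peaks of $L$ are the peaks $j<r$ of $Y$. The peaks of $R$ are the numbers
$j-1$, where $j>2$ is a peak of $Y$.
\begin{itemize}
\item If $p=2$, then $g(L)=k$. Since $3$ is not a peak of $Y$, we have
$g(R)\neq k$.
\item If $2<p<r$, then $g(L)=c(p)\neq c(p-1)=g(R)$.
\item If $p=r$, then $L$ has no peak, so $g(L)<k\leq c(r-1)=g(R)$.
\end{itemize}

Now let $X$ be monochromatic in colour $i$, with $|X|\geq r+2$. A peak of $X$
involves four consecutive elements of $X$. They would lie among $r+2$
consecutive elements, forming a monochromatic $(r+2)$-set with a peak. So $X$
has no peak.

By Observation~\ref{obs:free}, the sequence of $X$ has $|X|-1$ distinct terms,
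and any $r$ of them form the sequence of some $S\in[X]^{r+1}$ with no peak.
Their colour under $f$ is therefore $g(S)=i$. Hence $i<k$ and $|X|-1<s_i$. So
the new colours have no monochromatic set of size $r+2$, and a colour $i<k$ has
none of size $s_i+1$ (which is at least $r+2$). This proves
Theorem~\ref{thm:main}.\qed

\section{One additional colour}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The case $r=3$ is part of Theorem~\ref{thm:main}, so let $r\geq5$. For an
$(r+1)$-set $S$ with no peak, put $h(S)=g(S)$. If $S$ has set of peaks
$P\neq\emptyset$ and $p=\min P$, put
\[
h(S)=
\begin{cases}
k & \text{if } p\in\{2,r-1\}\text{ and }P\neq\{2,r-1\},\\
p\bmod 2 & \text{otherwise.}
\end{cases}
\]
It suffices to show that no $(r+2)$-set $Y$ with a peak is monochromatic under
$h$, since the last two paragraphs of Section~\ref{sec:main} then apply
unchanged. Define $p$, $L$ and $R$ from $Y$ as before.

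If $p=r$, then $h(L)<k=h(R)$. If $2<p<r$, the first peaks $p$ and $p-1$ of $L$
and $R$ have different parities. They cannot both lie in $\{2,r-1\}$, because
$r\geq5$. So $h(L)\neq h(R)$.

Suppose that $p=2$. If $Y$ has a second peak, call it $q$, so that
$4\leq q\leq r$.
\begin{itemize}
\item If there is no second peak, or $q\leq r-2$, then $h(L)=k$. The set $R$
has no peak or has first peak $q-1\in\{3,\dots,r-3\}$, so $h(R)<k$.
\item If $q=4$ and $q\geq r-1$, then $r=5$. The peaks of $L$ are $2$ and $4$,
and the first peak of $R$ is $3$. So $h(L)=0$ and $h(R)=1$.
\item If $q\geq5$ and $q\geq r-1$, then $2$ and $q$ are the only peaks of $Y$.
Neither of the terms $\delta_3,\delta_4$ of its sequence is a local maximum,
and they are not both local minima. So one of them lies strictly between its
two neighbours. Erasing it only shortens a monotone run, so
Observation~\ref{obs:erase} gives a set $M\in[Y]^{r+1}$ whose peaks are exactly
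$2$ and $q-1$. If $q=r-1$, then $h(L)=0$ and $h(M)=k$. If $q=r$, then $h(L)=k$
and $h(M)=0$.\qedhere
\end{itemize}
\end{proof}

We do not know whether one additional colour also suffices for $r=4$.

\begin{proof}[Proof of Corollary~\ref{cor:iterate}]
Step up $r-3$ times, using Theorem~\ref{thm:main} to pass from $4$-sets to
$5$-sets and Theorem~\ref{thm:one} for every other step. At each step the size
forbidden in the new colours is at most the size forbidden in the old ones, so
the diagonal relation is preserved. In total at most $(r-3)+1$ colours are
added.
\end{proof}

\end{document}
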